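\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rD}{\boldsymbol{r}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Qid}{Q_{\mathrm{id}}}
\newcommand{\Qcl}{Q_{\mathrm{cl}}}

\title{Optimal Distribution Testing with Verification Queries\\ at Every Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

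\begin{document}
\maketitle

\begin{abstract}
In the verification query model of Black and Ye, a tester receives $m$ samples over $[n]$. Only a $\lambda$-fraction of them come from the distribution of interest, and the tester pays one query to learn whether a given sample does. Black and Ye found the query complexity of uniformity and closeness testing for $m\ll n$ and, up to logarithmic factors, for $m\approx n/(\eps^2\lambda)$.

We determine it up to constant factors for every $m$ and every error probability $\delta$. For \emph{uniformity and identity}, and for \emph{closeness} with mixture parameters $\lambda_1\le\lambda_2$, it is respectively
\[
\Theta\Big(\Big(\frac{n}{m\eps^4\lambda^2}+\frac1{\eps^2\lambda}\Big)\log\frac1\delta\Big)
\quad\text{and}\quad
\Theta\Big(\Big(\frac{n^2}{m^2\eps^4\lambda_1^2\lambda_2}+\frac{n}{m\eps^4\lambda_1^2}+\frac1{\eps^2\lambda_1}\Big)\log\frac1\delta\Big).
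\]
Up to constant factors, testing is possible precisely when the bound is at most $m$. Our testers do not know the mixture parameters and withstand an adaptive adversary. The lower bounds hold for i.i.d.\ contamination with known parameters at most $1/2$, and for $\eps$ below an absolute constant. Finally, if the mixture is known, we test identity with $O(\sqrt n/(\eps^2\lambda))$ samples and $O(1/(\eps^4\lambda^2))$ queries, a bound independent of $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Raw data is often plentiful, while checking that a data point belongs to the population under study is costly. Black and Ye \cite{BY25} proposed to let the algorithm decide which points get checked. They showed that, in distribution testing, additional unchecked samples can replace checks. Their results describe the two ends of this exchange. We address the question that remains:

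\begin{center}
\emph{How many samples must be verified, for each possible size of the dataset,\\ and does the answer depend on how the contamination was produced?}
\end{center}

\paragraph{The Verification Query Model.}
A \emph{source} for a distribution $\p$ on $[n]$, with mixture parameter $\lambda$, is a list of $m$ elements of $[n]$. Each position is secretly \emph{clean} or not, and a \emph{verification query} reveals the status of one position. Queries may be adaptive. We consider two kinds of source.
\begin{itemize}
\item \emph{Distributional contamination.} The samples are i.i.d.\ from $\rD=\lambda\p+(1-\lambda)\q$ for an arbitrary $\q$. The clean samples are those generated by $\p$.
\item \emph{Adversarial contamination.} The clean positions are chosen first, either by independent $\lambda$-coins or as an arbitrary set of at least $\lambda m$ positions. They are filled with i.i.d.\ samples from $\p$. An adversary, who sees all clean samples of all sources but not the tester's coins, then fills the other positions.
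\end{itemize}
The second kind includes the first, and it includes the adversary of \cite[Section 8]{BY25}. As in the analyses there, the adversary cannot choose which clean samples to delete after seeing their values.

An \emph{identity tester} distinguishes $\p=\p^*$ from $d_{\mathrm{TV}}(\p,\p^*)>\eps$ for a given $\p^*$. \emph{Uniformity} is the case where $\p^*$ is uniform. A \emph{closeness tester} has two sources of $m$ samples each, for $\p_1$ and $\p_2$, and distinguishes $\p_1=\p_2$ from $d_{\mathrm{TV}}(\p_1,\p_2)>\eps$. A tester \emph{uses $q$ queries and has error $\delta$} if, with probability at least $1-\delta$, it is correct and makes at most $q$ queries. Throughout, $\delta\le1/3$ and $L=\ln(1/\delta)$.

\subsection{Our Results: The Complete Trade-off}

\paragraph{Tight Trade-offs at Every Sample Size.}
Define
\[
\Qid=L\Big(\frac{n}{m\eps^4\lambda^2}+\frac1{\eps^2\lambda}\Big),
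\qquad
\Qcl=L\Big(\frac{n^2}{m^2\eps^4\lambda_1^2\lambda_2}+\frac{n}{m\eps^4\lambda_1^2}+\frac1{\eps^2\lambda_1}\Big),
\]
where $\lambda_1\le\lambda_2$ are the mixture parameters of the two sources. Below, $C$ is a sufficiently large absolute constant.

\begin{theorem}[Uniformity and identity]\label{thm:id}\leavevmode
\begin{enumerate}
\item[(a)] If $m\ge C\Qid$, there is an identity tester for adversarial contamination with $m$ samples, $O(\Qid)$ queries and error $\delta$. It is not given $\lambda$.
\item[(b)] Let $n\ge2$, $\lambda\le1/2$ and $\eps\le10^{-4}$. Every uniformity tester with $m$ samples and error $\delta$ uses $\Omega(\Qid)$ queries, even for distributional contamination with known $\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Closeness]\label{thm:cl}\leavevmode
\begin{enumerate}
\item[(a)] If $m\ge C\Qcl$, there is a closeness tester for adversarial contamination with $m$ samples per source, $O(\Qcl)$ queries and error $\delta$. It is not given $\lambda_1,\lambda_2$ or their order.
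\item[(b)] Let $n\ge2$, $\lambda_1\le\lambda_2\le1/2$ and $\eps\le10^{-4}$. Every closeness tester with $m$ samples per source and error $\delta$ uses $\Omega(\Qcl)$ queries, even for distributional contamination with known $\lambda_1,\lambda_2$.
\end{enumerate}
\end{theorem}

No sample needs to be queried twice. So parts (b) show that the conditions on $m$ in parts (a) are necessary, up to the constant. When $\lambda_1=\lambda_2=\lambda$, these conditions read
\[
\lambda m\gtrsim\frac{\sqrt{nL}+L}{\eps^2}
\qquad\text{and}\qquad
\lambda m\gtrsim\frac{n^{2/3}L^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nL}+L}{\eps^2}.
\]
The right-hand sides are the optimal sample complexities without contamination \cite{DGPP18,DGKPP21}.

For constant $\delta$, the theorems improve on \cite{BY25} in four ways.
\begin{enumerate}
\item \emph{The intermediate range.} For $n\ll m\ll n/(\eps^2\lambda)$, the best bounds were $O(\eps^{-4}\lambda^{-2})$ for uniformity, $O(\eps^{-4}\lambda^{-3})$ for closeness, and $\Omega(\eps^{-2}\lambda^{-1})$ for both. We close these gaps. Closeness turns out to have three phases, which change at $m=n/\lambda$ and $m=n/(\eps^2\lambda)$. From the first of these points on, it costs no more than uniformity.
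\item \emph{No extra factors or terms.} The minimum query complexity $\Theta(\eps^{-2}\lambda^{-1})$ is reached with $\Theta(n/(\eps^2\lambda))$ samples, with no logarithms in either bound. The additive $\eps^{-4}\lambda^{-3}$ in the earlier sample complexity of closeness is also removed.
\item \emph{Adaptive contamination is free.} The earlier adversarial uniformity testers lose logarithmic factors. No adversarial closeness tester was given.
\item \emph{Unequal mixture parameters.} The earlier bound has $\lambda_1\lambda_2$ in place of $\lambda$, and \cite{BY25} ask whether $\min(\lambda_1,\lambda_2)$ is possible. Theorem~\ref{thm:cl} achieves this for closeness testing, and gives the correct dependence on the larger parameter as well.
\end{enumerate}

\paragraph{Testing with Mixture Knowledge.}
Given a description of $\rD$, the uniformity tester of \cite{BY25} uses $\widetilde O(\sqrt n)\cdot\mathrm{poly}(1/\eps\lambda)$ samples and $\mathrm{poly}(\log n/\eps\lambda)$ queries. We show that knowing $\rD$ saves at least as many queries as having $n$ samples.

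\begin{theorem}[Known mixture]\label{thm:known}
Consider distributional contamination where $\rD$ is given. If $C\Qid\le m\le n$, there is an identity tester with $m$ samples, $O(L/(\eps^4\lambda^2))$ queries and error $\delta$. It is not given $\lambda$. For $\delta=1/3$, $m\le n^{0.99}$, $\lambda\le1/2$ and $\eps\le10^{-4}$, this number of queries is optimal up to a constant factor.
\end{theorem}

\paragraph{Paper organization.}
Section~\ref{sec:tech} outlines the arguments, and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:ub} proves the upper bounds of Theorems~\ref{thm:id} and~\ref{thm:cl} with a single tester. Section~\ref{sec:lb} proves their lower bounds. Theorem~\ref{thm:known} is proved in Section~\ref{sec:known}.

\subsection{Discussion and Open Questions}

Black and Ye ask whether adversarial contamination can be harder than distributional contamination. For uniformity, identity and closeness the answer is no, up to constant factors, at every point of the trade-off. We do not settle the question for general tasks.

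Our lower bounds concern dominant noise ($\lambda\le1/2$), and we have not optimized the constant $10^{-4}$. It remains open to find the trade-off when $\lambda$ is close to $1$ or the two sources have different sizes. With a known mixture, we prove optimality only for $m\le n^{0.99}$ and constant $\delta$.

\subsection{Related Work}

The closest work is \cite{BY25}, to which we refer for comparisons with semi-verified learning and tolerant testing. Blanc and Valiant \cite{BV24} prove a general equivalence between adaptive and oblivious adversaries. It increases the sample size polynomially, so it does not preserve trade-offs like ours.

Several ingredients of our tester have precedents. Its statistic is a version of the chi-squared statistic of \cite{CDVV14}, and its ``sign $0$'' points play the role of flattening \cite{DK16}. Running several scales with geometrically decaying costs is Levin's work investment strategy; see \cite{BRY14}. A multi-scale search also appears in the query-optimal testers of \cite{BY25}. The notion of revealment comes from \cite{SS10}. Repeating a randomized test on one fixed dataset to obtain high confidence appears in \cite{DGKPP21}. Our amplification uses Finner's inequality \cite{Fin92}, in the manner of the read-$k$ tail bounds of \cite{GLSS15}.

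Our hard instances build on the paired perturbation of \cite{Pan08}, the heavy and light elements of \cite{BV15,DK16}, and the contaminated versions of these in \cite{BY25}. The reduction from adaptive testers to single-site strategies follows Lee and Valiant \cite{LV21}.

\section{Technical Overview}\label{sec:tech}

\subsection{Upper Bounds}

\paragraph{Verify every sample with small probability.}
The testers of \cite{BY25} for $m\le n$ query random collisions, so they must control how many collisions the contamination creates. We avoid this issue by designing a randomized test with two properties. Its output depends only on the clean samples. Also, on \emph{every} dataset, each sample is queried with probability at most $\gamma$. Such a test costs $O(\gamma m)$ queries in expectation, whatever the adversary does.

To see what $\gamma$ should be, suppose that all masses are $O(1/n)$, and verify all samples that fall in a random $\gamma$-fraction of the domain. This yields $\gamma\lambda m$ clean samples on $\gamma n$ elements. They suffice for uniformity testing if $\gamma\lambda m\gtrsim\sqrt{\gamma n}/\eps^2$, which is to say $\gamma m\gtrsim n/(m\eps^4\lambda^2)$.

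\paragraph{Probing.}
A random part of the domain can miss the few elements that carry the distance. So we instead verify a random $\beta$-fraction of the samples. For each clean sample found, we search its bucket in random order for $t-1$ more clean samples. A bucket with many clean samples is entered often, but each search covers little of it. These effects cancel, and every sample is queried with probability at most $\beta t$. Long searches detect small, widespread deviations, and short searches detect large, rare ones.

\paragraph{High confidence.}
The same bound $\gamma$ also controls the error. Each run reads a given clean sample with probability at most $\gamma$. It follows that, except with probability $e^{-\Omega(1/\gamma)}$, the dataset is one on which most runs are correct. Taking a majority of $O(L)$ runs then needs no fresh samples.

\subsection{Lower Bounds}

When $m\gg n$, a tester can query part of a bucket and decide adaptively whether to continue. We therefore bound the information gained \emph{per query} inside one bucket. For uniformity we use a pair of martingales. For closeness we bound the $\chi^2$-divergence by an $\ell_\infty$ norm times an $\ell_1$ norm. The tester could also seek out unusually crowded buckets. To make this useless, we add uninformative \emph{decoy} buckets that dominate the upper tail of the counts.

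\section{Preliminaries}\label{sec:prelim}

We write $c,C$ for positive absolute constants, which may change from line to line. The samples equal to $i\in[n]$ form \emph{bucket} $i$.

\paragraph{Concentration.}
Let $X$ be Poisson, or a sum of independent $[0,1]$-valued variables, with mean $\mu\le\mu'$. We use the Chernoff bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$, $\Pr[X\ge2\mu']\le e^{-\mu'/3}$, and $\Pr[|X-\mu|>x]\le2e^{-x^2/(3\mu')}$ for $x\le\mu'$.

\begin{fact}\label{fact:est}
Suppose that $s\ge1$ of $m$ positions are clean, and let $\eta\le1/2$. There is a procedure, depending only on which positions are clean, that outputs $\hat s\le m$. With probability $1-\delta/100$ it satisfies $|s/\hat s-1|\le\eta$ and makes $O(Lm/(s\eta^2))$ queries.
\end{fact}
\begin{proof}
Query uniformly random positions until $R=\lceil CL/\eta^2\rceil$ answers are ``clean''. If this takes $T$ queries, output $mR/T$. By the Chernoff bounds, $T\in(1\pm\eta)Rm/s$ with the stated probability.
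\end{proof}

\begin{fact}\label{fact:poi}
For $\kappa\le1/2$ and all $s,j$, we have $\Pr[\Bin(s,\kappa)=j]\le C\Pr[\Poi(\kappa s)=j]$.
\end{fact}
\begin{proof}
For $j\le s$, the ratio of the two probabilities is $\Pr[\Poi((1-\kappa)s)=s-j]/\Pr[\Poi(s)=s]$. By Stirling's formula, the numerator is $O(s^{-1/2})$ and the denominator is $\Omega(s^{-1/2})$.
\end{proof}

\begin{lemma}[Amplification]\label{lem:finner}
Let $\xi=(\xi_1,\dots,\xi_r)$ have independent coordinates, and let $\zeta$ be an independent, finitely supported seed. Suppose that $F_\zeta(\xi)\in\{0,1\}$ depends only on the coordinates in a set $I_\zeta$, where $\Pr[i\in I_\zeta]\le\gamma$ for every $i$. If $\EX F_\zeta(\xi)\le0.01$, then $\Pr_\xi[\EX_\zeta F_\zeta(\xi)>0.1]\le e^{-0.08/\gamma}$.
\end{lemma}
\begin{proof}
Finner's inequality \cite{Fin92} states the following. If $G_\zeta(\xi)>0$ depends only on the coordinates in $I_\zeta$, and weights $w_\zeta\ge0$ satisfy $\sum_{\zeta:i\in I_\zeta}w_\zeta\le1$ for all $i$, then $\EX\prod_\zeta G_\zeta^{w_\zeta}\le\prod_\zeta(\EX G_\zeta)^{w_\zeta}$. Take $G_\zeta=e^{F_\zeta}$ and $w_\zeta=\Pr[\zeta]/\gamma$. Since $\EX_\xi G_\zeta\le\exp(2\EX_\xi F_\zeta)$, we get $\EX_\xi\exp(\EX_\zeta F_\zeta/\gamma)\le e^{0.02/\gamma}$. Now apply Markov's inequality.
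\end{proof}

\paragraph{Information theory.}
We use convexity and data processing for the KL divergence, and the bound $\KL(P_0\|P_1)\le\sum_o(P_0(o)-P_1(o))^2/P_1(o)$. If a test distinguishes $P_0$ from $P_1$ with both errors at most $\alpha\le1/3$, then
\begin{equation}\label{eq:kl}
\KL(P_0\|P_1)\ge(1-2\alpha)\ln\frac{1-\alpha}{\alpha}\ge\frac15\ln\frac1\alpha .
\end{equation}

\section{Identity and Closeness Testing}\label{sec:ub}

\subsection{Probing a Pool}

A \emph{pool} is a finite set of points. Each point $x$ has a visible bucket in $[n]$, a visible sign $\sigma_x\in\{-1,0,1\}$, and a hidden status, clean or not. Let $N_i$ be the number of clean points in bucket $i$, and let $H=\sum_iN_i\mathbf 1[N_i\ge2]$. The following procedure takes an integer $t\ge2$ and a rate $0<\beta\le1/t$.

\begin{mdframed}
\textsc{Probe}$(\beta,t)$
\begin{enumerate}
\item Mark each point independently with probability $\beta$, and query the marked points. Let $a_i$ be the number of marked clean points in bucket $i$.
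\item In each bucket with $a_i\ge1$, query the unmarked points in uniformly random order. Stop when $(t-1)a_i$ further clean points have been found, or when the bucket is exhausted.
\item Bucket $i$ has now yielded $T_i=\min(N_i,ta_i)$ clean points. Let $W_i=T_i^{-1}\sum_{x\ne x'}\sigma_x\sigma_{x'}$, summed over ordered pairs of these points, with $W_i=0$ if $T_i\le1$. Return $Z=\sum_iW_i$.
\end{enumerate}
\end{mdframed}

The law of the set of clean points found depends neither on the signs nor on the points that are not clean. In particular, the law of $Z$ is determined by the clean part of the pool.

\begin{lemma}[Revealment]\label{lem:reveal}
In every pool, \textsc{Probe}$(\beta,t)$ queries each point with probability at most $\beta t$.
\end{lemma}
\begin{proof}
Fix a point $x$. Suppose that its bucket has $N$ other clean points, of which $a\sim\Bin(N,\beta)$ are marked. If $x$ is unmarked, the number of unmarked clean points that precede it is uniform on $\{0,\dots,N-a\}$. The point is queried only if this number is less than $(t-1)a$. Moreover,
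\[
\EX\frac{a}{N-a+1}=\sum_{a=1}^N\binom N{a-1}\beta^a(1-\beta)^{N-a}\le\frac\beta{1-\beta}.
\]
So $x$ is queried with probability at most $\beta+(1-\beta)(t-1)\frac{\beta}{1-\beta}=\beta t$.
\end{proof}

\subsection{One Round of the Tester}

Fix $S>0$ and $\pi,\eta\in(0,1]$.

\begin{definition}\label{def:ideal}
The clean part of a random pool is \emph{Poissonian} if the following hold.
\begin{itemize}
\item The counts $N_i\sim\Poi(\mu_i)$ are independent, and $\sum_i\mu_i\le3S$.
\item Given the counts, the signs are independent. Those in bucket $i$ have a fixed law with mean $d_i$, and equal $-1$ with probability at most $\pi$.
\end{itemize}
It is \emph{balanced} if $|d_i|\le3\eta\pi$ for all $i$, and \emph{biased} if $\sum_i\mu_i|d_i|\ge\eps\pi S$.
\end{definition}

Let $k=\min(S/n,\eps^{-2})$, and let $\rho\in[\min(k,1),1]$ be a further parameter. We take $\rho=1$ everywhere except in Section~\ref{sec:known}. Put $\tau=\rho/(k\eps^2)$, so that $\tau\ge1$. Let $J$ be the least integer $j\ge0$ with $k\le2\cdot8^j$. For a large absolute constant $A$ and $0\le j\le J$, set
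\[
t_j=\max\big(2,\lceil k/8^j\rceil\big),\qquad
\beta_j=\frac{A^27^j\tau^2}{\pi^2\rho S},\qquad
\tau_j=A^{3/2}3^j\tau .
\]
A \emph{round} runs \textsc{Probe}$(\beta_j,t_j)$ independently for $j=0,\dots,J$, and obtains $Z_0,\dots,Z_J$. It rejects if $Z_j>\tau_j$ for some $j$, and otherwise accepts. We have $t_J=2$ and $k/8^j\le t_j\le8\max(k,1)/8^j$. By Lemma~\ref{lem:reveal}, a round queries each point with probability at most
\begin{equation}\label{eq:gamma}
\sum_j\beta_jt_j\le\gamma:=\frac{64A^2\rho\max(k,1)}{\pi^2k^2\eps^4S}.
\end{equation}

A round \emph{errs} if it rejects in the balanced case or accepts in the biased case. Call a realization of the clean part \emph{bad} if $H\le6\rho S$ and a round errs on it with probability greater than $0.1$ over the round's own coins.

\begin{proposition}\label{prop:round}
Suppose that $\gamma\le1$ and $\eta^2\le\eps^2\min(k,1)/(432A^2\rho)$. A Poissonian clean part that is balanced or biased is bad with probability at most $2e^{-c/\gamma}$.
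\end{proposition}

The proof uses two lemmas. The first gives the moments of the statistic.

\begin{lemma}\label{lem:moments}
Fix the counts and the coins of a probe. Let $M=\sum_id_i^2(T_i-1)_+$ and $V=|\{i:T_i\ge2\}|$. Over the signs, $\EX Z=M$ and $\Var Z\le8M+16\pi^2V$.
\end{lemma}
\begin{proof}
Consider a bucket with $T=T_i\ge2$ and $d=d_i$. Write $\sigma_x=d+\xi_x$, and let $v=\EX\xi_x^2$. Then
\[
TW_i=T(T-1)d^2+2d(T-1)\sum_x\xi_x+\sum_{x\ne x'}\xi_x\xi_{x'} .
\]
The last two terms are centered and uncorrelated. Hence $\EX W_i=(T-1)d^2$ and $\Var W_i\le4(T-1)d^2v+2v^2$. Now $v\le1$, and $v\le\EX\sigma_x^2=d+2\Pr[\sigma_x=-1]\le|d|+2\pi$. Therefore $\Var W_i\le8(T-1)d^2+16\pi^2$. Sum over the buckets.
\end{proof}

The second lemma shows that a set of deviating buckets receives enough clean points.

\begin{lemma}\label{lem:signal}
Let $B\subseteq[n]$ satisfy $td_i^2\le b$ for all $i\in B$, and let $\Phi=\sum_{i\in B}d_i^2\mu_i^2/(t+\mu_i)$. With probability at least $1-e^{-c\Phi/b}$ over the counts, the following holds: over the coins of \textsc{Probe}$(\beta,t)$,
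\[
\Pr[M\ge c\beta t\Phi]\ge1-e^{-c\beta t\Phi/b}.
\]
\end{lemma}
\begin{proof}
Let $\psi(N)=N(\min(N,t)-1)$. This function is nonnegative and superadditive on the nonnegative integers.

\emph{The counts.} For $i\in B$ with $\mu_i>0$, write $N_i$ as a sum of $\lceil\mu_i/t\rceil$ independent Poisson variables with a common mean $\nu_i\le t$. Each such piece $N'$ satisfies
\[
\psi(N')\ge\tfrac18\max(1,\nu_i)^2\,\mathbf 1[N'\ge\max(2,\nu_i/2)].
\]
The event in the indicator has probability at least $e^{-4}\nu_i^2/2$ if $\nu_i\le4$, and at least $1-e^{-1/2}$ otherwise. So the right-hand side has mean at least $c\nu_i^2$, and it is at most $t^2$. Also $\lceil\mu_i/t\rceil\nu_i^2\ge t\mu_i^2/(t+\mu_i)$. By superadditivity, $\sum_{i\in B}d_i^2\psi(N_i)$ is at least a sum of independent $[0,tb]$-valued variables whose total mean is at least $ct\Phi$. The Chernoff bound gives
\begin{equation}\label{eq:psi}
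\sum_{i\in B}d_i^2\psi(N_i)\ge ct\Phi
\end{equation}
with probability at least $1-e^{-c\Phi/b}$.

\emph{The coins.} Fix counts that satisfy \eqref{eq:psi}. In a bucket $i\in B$ with $N_i\ge2$, let $t'=\min(N_i,t)$, and form $\lfloor N_i/t'\rfloor\ge N_i/(2t')$ disjoint groups of $t'$ clean points. The groups contain a mark independently, each with probability at least $\beta t'/2$. If $g$ of them do, then $T_i\ge t'g$, and so $(T_i-1)_+\ge(t'-1)g$. Thus $M$ is at least a sum of independent $[0,b]$-valued variables whose total mean is at least $\frac\beta4\sum_{i\in B}d_i^2\psi(N_i)$. Apply the Chernoff bound again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
We show that, outside a set of count vectors of probability $e^{-c/\gamma}$, every count vector with $H\le6\rho S$ has the following property: a round errs with probability at most $0.01$ over the signs and the coins together. The proposition then follows from Lemma~\ref{lem:finner}. Its variables $\xi$ are the signs, its seed consists of the marks and orders of the clean points, and \eqref{eq:gamma} supplies its hypothesis.

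Fix counts with $H\le6\rho S$, and write $M_j,V_j$ for the quantities of Lemma~\ref{lem:moments} at scale $j$. Since $\EX a_i=\beta_jN_i$, we have
\begin{equation}\label{eq:V}
\pi^2\EX V_j\le\pi^2\beta_jH\le6A^27^j\tau^2,
\qquad
\EX\sum_i(T_i-1)_+\le t_j\beta_jH .
\end{equation}

\paragraph{Completeness.}
In the balanced case, \eqref{eq:V} and the bound on $t_j$ give
\[
\EX M_j\le9\eta^2\pi^2t_j\beta_jH\le432A^2\eta^2\max(k,1)\tau^2\le\frac{\eps^2k}{\rho}\tau^2=\tau .
\]
Apply Markov's inequality to $M_j$ and to $(Z_j-M_j)^2$:
\[
\Pr[Z_j>\tau_j]\le\frac{2\tau}{\tau_j}+\frac{4(8\tau+96A^27^j\tau^2)}{\tau_j^2}=O\big(A^{-1}(7/9)^j\big).
\]
For large $A$, these probabilities sum to at most $0.01$.

\paragraph{Soundness.}
Let $\Delta_j=\pi\eps4^j/6$. Put $B_j=\{i:\Delta_j<|d_i|\le\Delta_{j+1}\}$ for $j<J$, and $B_J=\{i:|d_i|>\Delta_J\}$. In the biased case, the buckets with $|d_i|\le\Delta_0$ contribute at most $\eps\pi S/2$ to $\sum_i\mu_i|d_i|$. Since $\sum_{j\ge0}0.95^j=20$, some $j\le J$ satisfies
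\[
D:=\sum_{i\in B_j}\mu_i|d_i|\ \ge\ D^*:=\frac{\eps\pi S}{40}\,0.95^j .
\]
This $j$ does not depend on the counts. We apply Lemma~\ref{lem:signal} to $B_j$ with $b=2^{j+1}$. This choice is valid: for $j<J$ we have $t_jd_i^2\le(2k/8^j)\eps^216^j\le2^{j+1}$, and for $j=J$ we have $t_Jd_i^2\le2$.

By Cauchy--Schwarz, $D^2\le\Phi\sum_{i\in B_j}(t_j+\mu_i)\le\Phi\,(nt_j+D/\Delta_j)$. The resulting lower bound on $\Phi$ increases with $D$, so we may replace $D$ by $D^*$. Using $n\le S/k$ and $D^*/(t_j\Delta_j)\le2^jS/k$, we obtain
\[
t_j\Phi\ge\frac{(D^*)^2}{n+D^*/(t_j\Delta_j)}\ge\frac{k(D^*)^2}{2^{j+1}S}\ge c\,\pi^2\eps^2kS\cdot0.45^j .
\]
As $7\cdot0.45>3$, this gives
\[
\beta_jt_j\Phi\ge cA^23^j\tau .
\]
Since $\beta_jt_j\le\gamma$, it follows that $\Phi/b\ge c/\gamma$. So Lemma~\ref{lem:signal} excludes a set of count vectors of probability at most $e^{-c/\gamma}$. For the remaining vectors and large $A$, it gives $M_j\ge2\tau_j$ with probability at least $0.995$. By Chebyshev's inequality and \eqref{eq:V},
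\[
\Pr[Z_j\le\tau_j]\le0.005+\EX\Big[\mathbf 1[M_j\ge2\tau_j]\,\frac{8M_j+16\pi^2V_j}{(M_j/2)^2}\Big]
\le0.005+\frac{16}{\tau_j}+\frac{96A^27^j\tau^2}{\tau_j^2}\le0.01 .\qedhere
\]
\end{proof}

\subsection{The Tester: Proof of Theorems~\ref{thm:id}(a) and~\ref{thm:cl}(a)}\label{sec:tester}

We begin with closeness. Let $s_b$ be the number of clean samples in source $b$, and let $c_0$ be a small constant depending on $A$.

\begin{mdframed}
\begin{enumerate}
\item Estimate $s_1,s_2$ by Fact~\ref{fact:est} with accuracy $1/2$, and let $\tilde s$ be the smaller estimate. Estimate them again with accuracy $\eta=c_0\eps\sqrt{\min(1,\tilde s/n)}$. Rename the sources so that the new estimates satisfy $\hat s_1\le\hat s_2$.
\item Set $S=\frac12\min(\hat s_2,\max(\hat s_1,n))$ and $\pi=\hat s_1/(2S)\le1$. Build a pool as follows.
\begin{itemize}
\item Include each sample of source 1 with probability $1/2$, with sign $+1$.
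\item Include each sample of source 2 with probability $S/\hat s_2$. Give it sign $-1$ with probability $\pi$, and sign $0$ otherwise.
\end{itemize}
\item Let $P$ be the number of points in the pool whose status requires a query. Run $\lceil CL\rceil$ independent rounds with $\rho=1$. Abort any round that would exceed $10\gamma P$ queries. Accept if more than half of the rounds accept, and otherwise reject.
\end{enumerate}
\end{mdframed}

The hypothesis $m\ge C\Qcl$ implies $\lambda_1m\ge CL$. So, with probability at least $1-\delta/4$, both sources have at least half their nominal number of clean samples and Step 1 succeeds. Condition on the clean positions and on a successful Step 1. The clean values are still i.i.d. After renaming, $\hat s_b\ge\lambda_bm/4$, where $\lambda_1\le\lambda_2$ still denote the smaller and larger parameter.

\paragraph{Query complexity.}
Step 1 costs $O\big(\frac{L}{\lambda_1\eps^2}(1+\frac n{\lambda_1m})\big)=O(\Qcl)$ queries. We have $\max(k,1)/k^2\le n^2/S^2+n/S+\eps^2$. We also have $1/S\le2/\hat s_2+2/n$ and $S\le\hat s_1+n$. Hence
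\begin{equation}\label{eq:cost}
\gamma=O\Big(\frac{S}{\hat s_1^2\eps^4}\Big(\frac{n^2}{S^2}+\frac nS+\eps^2\Big)\Big)
=O\Big(\frac{n^2}{\hat s_1^2\hat s_2\eps^4}+\frac n{\hat s_1^2\eps^4}+\frac1{\hat s_1\eps^2}\Big)
=O\Big(\frac{\Qcl}{Lm}\Big).
\end{equation}
Since $P\le2m$, Step 3 costs $O(L\gamma m)=O(\Qcl)$ queries. The hypothesis on $m$ also makes $\gamma L$ as small a constant as we wish.

\paragraph{Correctness.}
Let $\alpha_b=s_b/\hat s_b\in[1-\eta,1+\eta]$. The two sources contribute binomial numbers of clean points to the pool, with means $\alpha_1\pi S$ and $\alpha_2S$. Both inclusion probabilities are at most $1/2$. By Fact~\ref{fact:poi}, any event about the clean part is at most a constant factor more likely than it would be if these two numbers were Poisson. In that case the clean part is Poissonian, with
\[
\mu_i=S\big(\alpha_1\pi\p_1[i]+\alpha_2\p_2[i]\big),
\qquad
\mu_id_i=\pi S\big(\alpha_1\p_1[i]-\alpha_2\p_2[i]\big).
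\]
(Set $d_i=0$ if $\mu_i=0$.) If $\p_1=\p_2$, then $|d_i|\le2\eta\pi/(1-\eta)\le3\eta\pi$, so it is balanced. If $d_{\mathrm{TV}}(\p_1,\p_2)>\eps$, then $\sum_i\mu_i|d_i|\ge\pi S(2\eps-2\eta)\ge\eps\pi S$, so it is biased.

Since $S\ge\hat s_1/2\ge c\tilde s$, our $\eta$ satisfies the hypothesis of Proposition~\ref{prop:round} when $c_0$ is small. In the Poisson case we also have $\Pr[H>6S]\le e^{-S}\le e^{-1/\gamma}$. So, except with probability $Ce^{-c/\gamma}\le\delta/4$, a round errs on the actual clean part with probability at most $0.1$.

Now fix the entire pool, including the adversary's points. By \eqref{eq:gamma} and Markov's inequality, a round is aborted with probability at most $0.1$. The rounds are independent, and each completes correctly with probability at least $0.8$. The majority is therefore correct except with probability $\delta/4$. This proves Theorem~\ref{thm:cl}(a).

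\paragraph{Identity.}
The tester creates source 2 itself, by drawing $\max(m,n)$ samples from $\p^*$. These are all known to be clean, so $\hat s_2=s_2\ge\hat s_1$ and $P\le m$. Since $\hat s_2\ge n$, the term $n^2/(\hat s_1^2\hat s_2\eps^4)$ in \eqref{eq:cost} is at most the next one. Thus $\gamma=O(\Qid/(Lm))$, and the rest of the argument is unchanged. This proves Theorem~\ref{thm:id}(a). \qed

\section{Sample--Query Trade-off Lower Bounds}\label{sec:lb}

In this section contamination is distributional, the mixture parameters are known and at most $1/2$, and $\eps\le10^{-4}$. We may assume that the tester never makes more than $q$ queries and never repeats a query. The notation of Section~\ref{sec:ub} is not used here.

\subsection{Lower Bound Preliminaries}

In a \emph{site model} there are two hypotheses, $0$ and $1$, and the samples are partitioned into \emph{sites}. The visible data has the same law under both hypotheses. Given the visible data, the status vectors of different sites are independent under each hypothesis. We call the KL divergence between the transcript laws of an algorithm, under hypothesis $0$ relative to hypothesis $1$, its \emph{divergence}. The next lemma is a form of the decomposition in \cite{LV21}.

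\begin{lemma}\label{lem:decomp}
Fix the visible data. Suppose that every deterministic strategy that queries a single site has divergence at most $\kappa\,\EX_0T$, where $T$ is its number of queries. Then every algorithm that makes at most $q$ queries has divergence at most $\kappa q$.
\end{lemma}
\begin{proof}
Fix the algorithm's coins. The probability of a transcript is the product, over the sites, of the probability that the site agrees with the answers received from it. So the log-likelihood ratio is a sum $\sum_i\ell_i$ of one term per site. Condition on the statuses at all sites other than $i$. The algorithm is then a deterministic strategy for site $i$, and the conditional expectation of $\ell_i$ under hypothesis $0$ is the divergence of that strategy. Hence $\EX_0\ell_i\le\kappa\,\EX_0T_i$, where $T_i$ counts the queries to site $i$. Sum over $i$.
\end{proof}

The following adds the dependence on $\delta$ to the bias estimation argument of \cite{BY25}.

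\begin{lemma}\label{lem:base}
For $n\ge2$, a uniformity tester with error $\delta$ needs $q\ge L/(170\lambda\eps^2)$, even if $\rD$ is known to be uniform. In particular, $\lambda m\ge10^5L$.
\end{lemma}
\begin{proof}
Under hypothesis $0$, let $\p$ be uniform. Under hypothesis $1$, change the masses in $\lfloor n/2\rfloor$ disjoint pairs to $(1\pm4\eps)/n$, which gives distance at least $4\eps/3$. In both cases choose $\q$ so that $\rD$ is uniform. Treat each sample as its own site. A sample in a pair is clean with probability $\lambda$ under hypothesis $0$, and with probability $x=\lambda(1\pm4\eps)$ under hypothesis $1$. One query thus has divergence at most $(4\lambda\eps)^2/(x(1-x))\le34\lambda\eps^2$. Apply Lemma~\ref{lem:decomp} and \eqref{eq:kl}, and then use $q\le m$.
\end{proof}

We now make three reductions.
\begin{itemize}
\item We may assume that $\delta$ is below any fixed constant. A majority vote over $O(1)$ repetitions changes $m$, $q$ and the claimed bounds only by constant factors.
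\item A closeness tester yields a uniformity tester with $\lambda=\lambda_1$, by simulating the second source. So the last two terms of $\Qcl$ follow from Theorem~\ref{thm:id}(b), and $\lambda_1m\ge10^5L$.
\item It remains to prove the first term of each bound. Fix a small constant $c_1$. For uniformity we may assume $\lambda m\eps^2\le c_1n$, and for closeness $\lambda_2m\le c_1n$. Otherwise the first term is at most $1/c_1$ times the second. By Lemma~\ref{lem:base}, both assumptions imply $n\ge200L$ when $c_1$ is small.
\end{itemize}

\subsection{The Hard Instances}

Let
\[
M=2m,\qquad k=M/n,\qquad K=\max(k,1),\qquad N=\lfloor n/100\rfloor\ge n/200,\qquad\theta=2000\eps\le1/5 .
\]
There are $N$ independent sites, each made of two \emph{cells}. A site draws a hidden type and a hidden value $z$. These determine a \emph{rate} for the site and a \emph{purity} for each cell. Each cell then receives $\Poi(\text{rate})$ samples, each of which is independently clean with probability equal to the cell's purity.

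\begin{definition}[Uniformity instance]\label{def:hardU}
The cells of a site are two elements of $[n]$.
\begin{center}
\begin{tabular}{l|c|c|c}
Type & Probability & Rate & Purities\\ \hline
decoy & $k/(4K)$ & $10K$ & $\lambda k/(10K)$ in both cells\\
light & the rest & $k$ & $\lambda(1+z\theta)$ and $\lambda(1-z\theta)$
\end{tabular}
\end{center}
Under hypothesis $0$, $z=0$. Under hypothesis $1$, $z$ equals $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$.
\end{definition}

\begin{definition}[Closeness instance]\label{def:hardC}
A site is one element of $[n]$, and its cell $b$ holds the copies of that element in source $b$. Let $g_b=\lambda_b\theta$ and $h_b=\lambda_b/(2\lambda_2K)$.
\begin{center}
\begin{tabular}{l|c|c|c}
Type & Probability & Rate & Purities\\ \hline
decoy & $k/(4K)$ & $10K$ & $0$ in both cells\\
heavy & $\lambda_2k$ & $K$ & $h_1$ and $h_2$\\
light & the rest & $k$ & $(1+z)g_1$ and $g_2$
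\end{tabular}
\end{center}
Under hypothesis $0$, $z=0$. Under hypothesis $1$, $z$ is uniform on $\{-1,1\}$.
\end{definition}

In the closeness instance, $\lambda_2k\le1/4$ and $\lambda_2K\le1/2$. Consequently
\begin{equation}\label{eq:gh}
h_b\le\frac1{2K}\qquad\text{and}\qquad\frac{g_b}{h_b}=2\theta\lambda_2K\le\frac15 .
\end{equation}
The rates do not depend on $z$, so both constructions are site models. Their total masses are random, whereas the tester is promised exact mixture parameters. The next lemma deals with this.

\begin{lemma}\label{lem:transfer}
A tester with $m$ samples per source, $q$ queries and error $\delta$ yields a $q$-query algorithm that distinguishes the two hypotheses of the corresponding site model with error $O(e^{-cL})$.
\end{lemma}
\begin{proof}
For uniformity there is one source, with $\lambda_1=\lambda$. Let $Y_b$ be the number of samples of source $b$ in the sites. Given the types and the values $z$, let $r_b$ be the expectation of $Y_b$, and let $x_b$ be the expected number of those samples that are clean. The number $\bar x_b=\EX x_b$ is the same under both hypotheses, and it is at most $2N\lambda_bk\le\lambda_bM/50$.

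\emph{A valid input.} Let $\p_b$ give each element in a site its expected number of clean samples divided by $\lambda_bM$. Spread the remaining mass uniformly over the elements outside the sites. Define $\q_b$ in the same way from the samples that are not clean, dividing by $(1-\lambda_b)M$. These are distributions whenever $x_b\le\lambda_bM/2$ and $r_b\le M/4$.

Under hypothesis $0$, $\p$ is uniform, or $\p_1=\p_2$, respectively. Under hypothesis $1$, each light site with $z\ne0$ contributes at least $\theta/(2n)$ to the total variation distance. Each site is of this kind with probability at least $3/8$. If at least $N/4$ sites are, the distance is at least $\theta/1600>\eps$.

Let $G$ be the event that, for each $b$,
\[
r_b\le M/4,\qquad|x_b-\bar x_b|\le0.1\sqrt{L\lambda_bM},\qquad|Y_b-r_b|\le0.1\sqrt{LM},
\]
and that, under hypothesis $1$, there are at least $N/4$ such sites. Recall that $L\le\min(n,\lambda_bM)$. On $G$ we have $x_b\le\lambda_bM/2$ and $Y_b\le M/2$.

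The Chernoff bounds give $\Pr[G^c]=O(e^{-cL})$. Indeed, except with that probability there are at most $Nk/(2K)$ decoys and at most $2N\lambda_2k$ heavy sites, which gives $r_b\le14Nk\le M/4$. The quantity $x_b$ is deterministic for uniformity, and is a sum of independent $[0,1]$-valued variables for closeness. Finally, $Y_b$ is Poisson with mean $r_b$.

\emph{The ideal experiment.} Draw $\Poi(M)$ samples from each mixture $\lambda_b\p_b+(1-\lambda_b)\q_b$, shuffle them, and run the tester on the first $m$. On a valid input this fails with probability at most $\delta+2e^{-m/4}\le2\delta$. Inside the sites, the data follows the site model. Outside, the samples are uniformly placed, and the numbers of clean and other samples are independent Poisson variables with means
\[
\lambda_bM-x_b\qquad\text{and}\qquad(1-\lambda_b)M-r_b+x_b .
\]

\emph{The simulation.} The algorithm does not know these means. It generates the outside samples itself, using the means $\lambda_bM-\bar x_b$ and $((1-\lambda_b)M-Y_b+\bar x_b)_+$ instead, and then proceeds as above.

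Condition on everything inside the sites, and suppose that $G$ holds. The true means are at least $\lambda_bM/2$ and $M/4$. The simulated means differ from them by at most $0.1\sqrt{L\lambda_bM}$ and $0.2\sqrt{LM}$. The likelihood ratio of $\Poi(u')$ to $\Poi(u)$ has second moment $e^{(u'-u)^2/u}$ under $\Poi(u)$. So the likelihood ratio of the simulation to the ideal experiment has second moment at most $e^{2(0.02+0.16)L}\le e^{L/2}$. By Cauchy--Schwarz, the simulation fails with probability at most
\[
\Pr[G^c]+\sqrt{2\delta e^{L/2}}=O(e^{-cL}).\qedhere
\]
\end{proof}

Since $\delta$ is small, Lemmas~\ref{lem:decomp} and~\ref{lem:transfer} and inequality \eqref{eq:kl} now give
\begin{equation}\label{eq:final}
q=\Omega(L/\kappa)
\end{equation}
for any single-site bound $\kappa$ that holds for all visible data. So fix one site and its two visible counts, and let $y$ be their sum. Let $w$ be the posterior probability that the site is light. It is the same under both hypotheses.

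\begin{claim}\label{clm:decoy}
If $y\ge2$, then $w\le Ck/K$. If $y>100K$, then $w\le C(k/K)\,y^{-4}e^{-2y}$.
\end{claim}
\begin{proof}
The posterior odds of light against decoy are at most
\[
\frac{4K}k\cdot\frac{e^{-2k}k^y}{e^{-20K}(10K)^y}\le4(k/K)^{y-1}e^{20K}10^{-y}.
\]
This proves the first bound when $K=1$, and that bound is trivial when $K=k$. For the second, use $e^{20K}\le e^{y/5}$ and $e^{2.2}<10$.
\end{proof}

\subsection{Uniformity Testing}

Let $v=\theta^2\lambda/(1-\lambda)$, so that $v\le1$ and $v=O(\lambda\eps^2)$.

\begin{lemma}\label{lem:light}
Consider a deterministic strategy on a site of Definition~\ref{def:hardU} that is known to be light and has $y$ samples. Its divergence is $0$ if $y\le1$, and is always at most $v^2y^2e^{vy}\,\EX_0T$. If $vy\le1/2$, it is at most $2v^2y\,\EX_0T$.
\end{lemma}
\begin{proof}
Given $z$, the $u$-th answer has likelihood ratio $1+z\theta\xi_u$ relative to hypothesis $0$. In the first cell, $\xi_u=1$ for a clean sample and $\xi_u=-\lambda/(1-\lambda)$ otherwise. In the second cell the signs are reversed. Under hypothesis $0$, and given the past, $\theta\xi_u$ has mean $0$ and variance $v$.

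Write $\prod_{i\le u}(1\pm\theta\xi_i)=E_u\pm O_u$. Then $E_0=1$, $O_0=0$, $E_u\ge0$, and
\[
E_u=E_{u-1}+\theta\xi_uO_{u-1},\qquad O_u=O_{u-1}+\theta\xi_uE_{u-1}.
\]
Both sequences are martingales. The likelihood ratio of the transcript is $\Lambda=(1+E_T)/2\ge1/2$. Let $a=\EX_0(E_T-1)^2$ and $b=\EX_0O_T^2$. The divergence is at most $\EX_0[(\Lambda-1)^2/\Lambda]\le a/2$.

Continuing the strategy until all $y$ samples are queried can only increase $a$. Hence
\[
a\le\sum_{d\ge2,\ d\text{ even}}\binom ydv^d\le v^2y^2e^{vy},
\]
and the sum is $0$ if $y\le1$. A deterministic strategy has either $T=0$ always or $T\ge1$ always, so the first two assertions follow.

For the third, note that $\EX_0[\mathbf 1[u\le T]\,O_{u-1}^2]\le b$ and $\EX_0[\mathbf 1[u\le T]\,(E_{u-1}-1)^2]\le a$ for each $u$, because the square of a stopped martingale is a submartingale. By orthogonality of the increments, and since $T\le y$,
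\[
a=v\,\EX_0\sum_{u\le T}O_{u-1}^2\le vyb,
\qquad
b=v\,\EX_0\sum_{u\le T}E_{u-1}^2\le2v(\EX_0T+ya).
\]
Thus $a\le2v^2y\,\EX_0T+2v^2y^2a$. If $vy\le1/2$, this gives $a\le4v^2y\,\EX_0T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}(b)]
A decoy behaves identically under the two hypotheses. By convexity, the divergence of a single-site strategy is at most $w$ times its divergence on a light site. We may assume $y\ge2$ and $T\ge1$.

Suppose first that $k\ge1$ and $y\le100k$. Then $vy=O(\lambda\eps^2m/n)$, which is at most $1/2$ when $c_1$ is small. By Lemma~\ref{lem:light}, the divergence is at most
\[
2v^2y\,w\,\EX_0[T\mid\text{light}]\le200v^2k\,\EX_0T .
\]
In all other cases, either $K=1$ and $y\le100$, or $y>100K$. The proof of Lemma~\ref{lem:light} bounds the divergence by $wv^2y^2e^y$, which is $O(v^2k)$ by Claim~\ref{clm:decoy}.

So we may take $\kappa=O(v^2k)=O(\lambda^2\eps^4m/n)$. Now \eqref{eq:final} gives the first term of $\Qid$, and Lemma~\ref{lem:base} gives the second.
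\end{proof}

\subsection{Closeness Testing}

\begin{proof}[Proof of Theorem~\ref{thm:cl}(b)]
We show that $\kappa=O(\lambda_1^2\lambda_2\eps^4k^2)$ is a valid single-site bound. By \eqref{eq:final}, this gives the first term of $\Qcl$ and completes the proof.

Let $\omega=(\omega_1,\omega_2)$ be the status vector of the two cells, and let $P_0,P_1$ be its laws given the visible counts. Let $f_x(\omega_b)$ be the probability of $\omega_b$ when the purity is $x$. It is a product of one factor per sample, equal to $x$ or $1-x$. Only light sites distinguish the hypotheses, so
\begin{equation}\label{eq:diff}
P_1(\omega)-P_0(\omega)
=w\Big(\frac{f_{2g_1}(\omega_1)+f_0(\omega_1)}2-f_{g_1}(\omega_1)\Big)f_{g_2}(\omega_2)
=\frac{wg_1^2}2\,\EX_x\big[f_x''(\omega_1)\big]\,f_{g_2}(\omega_2).
\end{equation}
Here derivatives are with respect to $x$, and $x$ has the triangular density on $[0,2g_1]$. The difference vanishes if $y\le1$, so assume $y\ge2$. Put $R=1+y/K$.

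\paragraph{A pointwise bound.}
Let $a_b$ be the number of clean samples in cell $b$. By \eqref{eq:gh}, $x\le h_1/2$, and so
\[
|f_x''(\omega_1)|\le a_1(a_1-1)x^{a_1-2}+2a_1yx^{a_1-1}+y^2x^{a_1}\le3h_1^{a_1-2}R^2 .
\]
Also $f_{g_2}(\omega_2)\le h_2^{a_2}$. On a heavy site, $\omega$ has probability at least $h_1^{a_1}h_2^{a_2}e^{-y/K}$. The posterior odds of light against heavy are at most
\[
\frac{e^{2(K-k)}(k/K)^y}{\lambda_2k}\le\frac{e^2k}{\lambda_2K^2}.
\]
Combining these bounds with \eqref{eq:diff} and $g_1/h_1=2\theta\lambda_2K$, we get
\begin{equation}\label{eq:linf}
|P_1(\omega)-P_0(\omega)|\le B\,P_1(\omega)\quad\text{for all }\omega,
\qquad\text{where }B=C\lambda_2k\theta^2R^2e^{y/K}.
\end{equation}

\paragraph{An $\ell_1$ bound.}
Fix a deterministic strategy. Let $U$ be the set of samples that it queries when every answer is ``not clean''. Under hypothesis $0$ all purities are at most $1/(2K)$, so the site has no clean sample with probability at least $e^{-y/K}$. Hence $|U|\le e^{y/K}\,\EX_0T$.

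Define an observation $o$ to be $\bot$ if $U$ contains no clean sample, and to be all of $\omega$ otherwise. The transcript is a function of $o$. Since $P_0$ and $P_1$ have the same total mass,
\[
\sum_o|P_1(o)-P_0(o)|\le2\sum_{j\in U}\ \sum_{\omega:\,j\text{ is clean}}|P_1(\omega)-P_0(\omega)| .
\]
By the product rule, $|f_x''(\omega_1)|$ is at most the sum, over ordered pairs of distinct samples, of the product of the other factors. Summing this over all $\omega_1$ gives at most $4y^2$. Summing it over those $\omega_1$ in which a specified sample is clean gives at most $4y+4xy^2$.

By \eqref{eq:diff}, the inner sum above is therefore at most $2wg_1^2(y+2g_1y^2)$ if $j$ lies in cell 1, and at most $2wg_1^2g_2y^2$ if $j$ lies in cell 2. Since $g_b\le1/K$, we obtain
\begin{equation}\label{eq:lone}
\sum_o|P_1(o)-P_0(o)|\le Cw\lambda_1^2\theta^2yR\,e^{y/K}\,\EX_0T .
\end{equation}

\paragraph{Combining the bounds.}
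Inequality \eqref{eq:linf} remains true when outcomes are merged, so it holds for $o$. The divergence of the strategy is thus at most
\[
\sum_o\frac{(P_1(o)-P_0(o))^2}{P_1(o)}
\le B\sum_o|P_1(o)-P_0(o)|
\le C\lambda_1^2\lambda_2\theta^4k\cdot\big(wyR^3e^{2y/K}\big)\cdot\EX_0T .
\]
By Claim~\ref{clm:decoy}, $wyR^3e^{2y/K}=O(k)$, both for $y\le100K$ and for $y>100K$. This is the required bound on $\kappa$.
\end{proof}

\section{Identity Testing with Complete Mixture Knowledge}\label{sec:known}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
\emph{Upper bound.} Split each element $i$ uniformly at random into $1+\lfloor n(\rD[i]+\p^*[i])\rfloor$ parts, as in \cite{DK16}. This preserves total variation distances and the status of every sample. The new domain has size $n'\in[n,3n]$, and on it all masses of $\rD$ and $\p^*$ are at most $1/n$.

Run the tester of Section~\ref{sec:tester} on the new domain, with three changes.
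\begin{itemize}
\item Source 2 consists of $m$ samples drawn by the tester from $\p^*$.
\item Use $\eta=c_0\eps$ and $\rho=\min(1,6m/n)$.
\item Discard every point that is alone in its bucket before computing $P$. This does not affect any $Z_j$.
\end{itemize}
Now $S=m/2$, $\pi\ge\lambda/4$ and $k=S/n'$. Thus $\rho/36\le k\le\rho$, and $\eta$ satisfies the hypothesis of Proposition~\ref{prop:round} when $c_0$ is small. By \eqref{eq:gamma},
\[
\gamma=O\Big(\frac n{m^2\eps^4\lambda^2}\Big)=O\Big(\frac{\Qid}{Lm}\Big).
\]

Reveal the $2m$ samples one at a time. Each lands in an occupied bucket with conditional probability at most $2m/n$. Since $m^2/n\ge CL$, this happens at most $8m^2/n$ times, except with probability $\delta/10$. In that case at most $\min(2m,16m^2/n)$ points share a bucket with another point. So $H\le6\rho S$ and $P\le16m^2/n$.

Correctness follows from Proposition~\ref{prop:round} as before. The number of queries is
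\[
O\big(L\gamma P+L/(\eps^2\lambda)\big)=O\big(L/(\eps^4\lambda^2)\big).
\]

\emph{Lower bound.} Let $\rD$ be uniform. By Lemma~\ref{lem:base}, $n\ge m\ge10^5$. Form $\lfloor n/2\rfloor$ pairs, and give the elements of each pair $\p$-masses $(1\pm z\theta)/n$, with independent values $z$ as in Definition~\ref{def:hardU}. Under hypothesis $1$, $\p$ is $\eps$-far from uniform with probability at least $0.99$. The $m$ visible samples are uniform under both hypotheses, and given these samples the pairs are independent light sites.

Some pair has more than $200$ samples with probability at most $n(2m/n)^{201}/201!<0.01$. If no pair does, Lemmas~\ref{lem:decomp} and~\ref{lem:light} bound the divergence by $O(v^2q)$. By Pinsker's inequality, the tester's advantage is at most $0.01+O(v\sqrt q)$. It must be at least $1/3-0.01$. Hence $q=\Omega(v^{-2})=\Omega(1/(\eps^4\lambda^2))$.
\end{proof}

\end{document}
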